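\documentclass[runningheads]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Equivalence of Multitape Automata\\ Is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Equivalence of Multitape Automata Is Fixed-Parameter Tractable}
\institute{}

\maketitle

\begin{abstract}
  Worrell showed that multiplicity equivalence of $k$-tape automata
  is decidable in randomised polynomial time for each fixed $k$.  In
  his algorithm, and in its later derandomisation, the degree of the
  polynomial grows with $k$.  We remove this dependence.  For
  automata of size $N$ we give a randomised algorithm that runs in time
  $2^{O(k\log^2 k)}N^{2+o(1)}$.  The bound is almost quadratic for
  every fixed $k$, and remains polynomial for
  $k=O(\log N/(\log\log N)^2)$.  It applies in particular to
  language equivalence of deterministic multitape automata.  The
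  algorithm substitutes small random matrices for the letters.  We
  prove that for automata with $n$ states, dimension
  $(\log n)^{O(\log\log n)}$ per tape suffices, however many tapes
  there are.  The proof uses Weyl algebras in characteristic two.
\end{abstract}

\section{Introduction}
A multitape automaton, in the sense of Rabin and Scott~\cite{RS59},
has a finite control and $k$ one-way input tapes whose heads move
independently.  Language equivalence is undecidable for
nondeterministic automata with two tapes~\cite{Griffiths68}.  Harju
and Karhum\"{a}ki~\cite{HK91} proved that one can nevertheless decide
\emph{multiplicity equivalence}, which asks that each input have
equally many accepting runs in the two automata.  For deterministic
and unambiguous automata this is the same as language equivalence.

Worrell~\cite{Worrell13} reduced the problem to polynomial identity
testing.  For automata with $n$ states he assigns $n\times n$ matrices
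to the letters of each tape and computes in their $k$-fold tensor
product.  This gives a randomised algorithm with running time
$N^{O(k)}$ on automata of size $N$.  He asked whether randomness can
be avoided, and whether polynomial time is possible when $k$ is not
fixed.  After a quasi-polynomial algorithm of Arvind, Chatterjee,
Datta and Mukhopadhyay~\cite{ACDM21}, the first question was answered
by Arvind, Chatterjee and Mukhopadhyay~\cite{ACM24}, with running time
$N^{2^{O(k\log k)}}$.  The recent polynomial-size hitting sets for
non-commutative branching programs~\cite{BLMSSS26,Lu26} also use
matrices of polynomial dimension, so their tensor products are again of
dimension $N^{\Theta(k)}$.  As far as we know, the exponent grows with $k$ in
every published algorithm for the problem, even for deterministic automata.

There is a good reason to expect such growth.  Deciding whether two
nondeterministic automata agree on \emph{one given input} is
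\textbf{W[1]}-hard with parameter $k$ (Proposition~\ref{prop:hard}).
We show that it is easier to decide whether they agree on \emph{all}
inputs: this can be done in randomised time
$2^{O(k\log^2k)}N^{2+o(1)}$ (Theorem~\ref{thm:main}).  In particular,
Worrell's second question has a positive answer for up to
$O(\log N/(\log\log N)^2)$ tapes.  It stays open for arbitrary $k$.  Our
bound is for the decision problem; unlike the algorithm
of~\cite{Worrell13}, ours does not produce a distinguishing input.

We keep the tensor product construction of~\cite{Worrell13}, but
reduce the dimension of each factor from $n$ to
$(\log n)^{O(\log\log n)}$.  Matrices this small satisfy polynomial
identities of degree far below $n$, so the degree bound of Amitsur and
Levitzki~\cite{AL50} is no longer of use.  We show instead that small
automata cannot express these identities.  For a single tape this is a
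weak form of a conjecture of Bogdanov and Wee~\cite{BW05} (see
Remark~\ref{rem:BW}).

The main tool is the classical fact that a Weyl algebra in positive
characteristic becomes a matrix algebra after extension of
scalars~\cite{Revoy73}; see also~\cite[Section 5.1]{BK05}.  It lets us
deform generic matrices so that every polynomial in them has a
\emph{scalar} leading term.  We exploit this twice.  On one tape, it
allows the same matrix space to serve both for the short factors of a
word and for the order in which they occur.  On several tapes, it
allows us to regard all tapes but one as scalar weights.

\section{Polynomial Identities of Small Width}
\label{sec:identities}

\subsection{Matrix Identities and Width}
Logarithms are to base two.  Throughout, $K$ is an infinite field of
characteristic two.  For a finite alphabet $X$, let $K\langle X\rangle$
be the algebra of polynomials $f=\sum_{u\in X^*}f_u u$ in the
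non-commuting variables $X$.  Given square matrices $Z=(Z_x)_{x\in X}$, we
write $f(Z)$ for the result of substituting $Z_x$ for each $x$.  We
call $f$ an \emph{identity} of $M_q(K)$ if $f(Z)=0$ for all
$q\times q$ matrices over $K$.  Since $K$ is infinite, this holds just
when $f$ vanishes on \emph{generic} matrices, whose entries are
distinct commuting variables.  An identity of $M_q(K)$ therefore holds
for $q\times q$ matrices over every commutative $K$-algebra.  It also
holds in $M_{q'}(K)$ for $q'\leq q$.

An \emph{array} is a function $F:I_1\times\cdots\times I_r\to K$.  For
$w\geq 1$, we say that $F$ has \emph{width at most $w$} if, for each
$j$, the matrix of its values with rows indexed by
$I_1\times\cdots\times I_j$ and columns by
$I_{j+1}\times\cdots\times I_r$ has rank at most $w$.  A homogeneous
polynomial of degree $\ell$ is viewed as its array of coefficients
$X^\ell\to K$.  Nisan~\cite{Nisan91} showed that these ranks determine
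the width of the smallest branching program for the polynomial.

\begin{lemma}\label{lem:width}
  The following operations preserve the property of having width at
  most $w$:
  \begin{enumerate}
  \item[(i)] fixing an argument, restricting its range, or merging two
    adjacent arguments;
  \item[(ii)] passing from $F$ to
    $F'(\ldots,i',\ldots)=\sum_i\lambda_{i'i}F(\ldots,i,\ldots)$,
    where $i$ has finite range and $\lambda_{i'i}\in K$;
  \item[(iii)] for a non-zero array on finite sets $I_j$ whose elements
    have integer weights, keeping the non-zero entries of greatest total
    weight and setting the others to zero.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Operations (i) and (ii) select rows and columns of the matrices
  concerned, or take linear combinations of them.  For (iii), let $e^*$ be
  the greatest total weight of a non-zero entry, and multiply each
  entry of total weight $e$ by $\tau^{e^*-e}$.  This rescales rows and
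  columns over $K(\tau)$, so all minors of order greater than $w$ still vanish.
  The entries are polynomials in $\tau$, and we may put $\tau=0$.\qed
\end{proof}

We also need to know that a polynomial function of small width is
non-zero at a point with few distinct components.

\begin{lemma}\label{lem:few}
  Let $\Omega=K^\nu$ and let $\Phi:\Omega^r\to K$ be a non-zero
  polynomial function of width at most $w$.  Then
  $\Phi(z_1,\ldots,z_r)\neq0$ for some $z_1,\ldots,z_r\in\Omega$ that take
  at most $1+\lceil\log r\rceil\lfloor\log w\rfloor$ distinct values.
\end{lemma}

The proof is a halving argument, in the spirit of Forbes and
Shpilka~\cite{FS13}.  It is given in Appendix~\ref{sec:appendix}.

\subsection{Weyl Algebras in Characteristic Two}
Let $q=2^a$ and identify $M_q(K)$ with the $a$-fold tensor power of
$M_2(K)$.  Put
\[
U=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
V=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
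\]
These matrices generate $M_2(K)$, and $UV-VU=I$ because $K$ has
characteristic two.  For $1\leq i\leq a$, let $U_i$ and $V_i$ act as
$U$ and $V$ on the $i$-th tensor factor and as the identity on the
others.

Let $C=K[\boldsymbol{t},\xi_1,\zeta_1,\ldots,\xi_a,\zeta_a]$, where
$\boldsymbol{t}$ is any finite set of further commuting variables.  We
grade $C$ by giving $\xi_i$ and $\zeta_i$ degree one and the variables
in $\boldsymbol{t}$ degree zero.  This also grades $M_q(C)$.  The
\emph{leading form} of a non-zero matrix is its non-zero homogeneous
part of greatest degree.  Define $W_a$ to be the
$K[\boldsymbol{t}]$-subalgebra of $M_q(C)$ generated by
\[
\widehat U_i=\xi_iI+U_i,\qquad \widehat V_i=\zeta_iI+V_i
\qquad(1\leq i\leq a).
\]

\begin{proposition}\label{prop:weyl}
  The leading form of every non-zero element of $W_a$ is a scalar
  matrix $\chi I$, with $\chi\in C$.
\end{proposition}
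\begin{proof}
  We have $\widehat U_i\widehat V_i-\widehat V_i\widehat U_i=I$, and
  all other pairs of generators commute.  Hence each element of $W_a$
  is a finite sum
  \[
  \sum_{\alpha,\beta\in\mathbb{N}^a}c_{\alpha\beta}\,
  \widehat U_1^{\alpha_1}\cdots\widehat U_a^{\alpha_a}
  \widehat V_1^{\beta_1}\cdots\widehat V_a^{\beta_a},
  \qquad c_{\alpha\beta}\in K[\boldsymbol{t}].
  \]
  The product indexed by $(\alpha,\beta)$ equals
  $\xi^\alpha\zeta^\beta I$ plus terms of lower degree.  Let $e$ be the
  greatest value of $|\alpha|+|\beta|$ with $c_{\alpha\beta}\neq0$.
  The part of degree $e$ is then
  $\sum_{|\alpha|+|\beta|=e}c_{\alpha\beta}\xi^\alpha\zeta^\beta I$,
  which is non-zero and scalar.\qed
\end{proof}

Write each matrix unit of $M_q(K)$ as a polynomial in
$U_1,V_1,\ldots,U_a,V_a$, and put hats on these generators.  We obtain
elements $\widehat E_{ij}\in W_a$ that become the matrix units at
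$\xi=\zeta=0$.  Given an alphabet $X$, take
$\boldsymbol{t}=\{t^{(x)}_{ij}:x\in X,\ 1\leq i,j\leq q\}$ and define a
$K$-algebra homomorphism
\[
\sigma_q:K\langle X\rangle\to W_a,\qquad
\sigma_q(x)=\sum_{i,j}t^{(x)}_{ij}\widehat E_{ij}.
\]
At $\xi=\zeta=0$, the matrix $\sigma_q(f)$ is the value of $f$ on
generic matrices.  Consequently $\sigma_q(f)=0$ if and only if $f$ is
an identity of $M_q(K)$.

\subsection{Squaring the Degree}
Say that $q$ \emph{covers} $(b,w)$ if no non-zero homogeneous polynomial
over $K$ of degree less than $b$ and width at most $w$, in any finite
alphabet, is an identity of $M_q(K)$.  The next result squares $b$ at
a small cost in dimension.

\begin{proposition}\label{prop:square}
  Let $q$ be a power of two, and let $b\geq2$, $w\geq1$ and
  $m\geq1+\lceil\log b\rceil\log(wb^2)$ be integers.  If $q$ covers
  $(b,wb^2)$, then $mq$ covers $(b^2,w)$.
\end{proposition}

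As in the test for sparse polynomials of~\cite{AJMR19}, we mark some
letters of each word and treat the factors between them as scalars.  Here the
scalars are the leading forms supplied by $\sigma_q$.  The
$q$-dimensional space is thus left free for the marked letters,
rather as memory is reused in catalytic computation~\cite{BCKLS14}.

\begin{proof}
  Let $f\in K\langle X\rangle$ be non-zero and homogeneous, of degree
  $\ell<b^2$ and width at most $w$.  If $\ell<b$ the hypothesis applies
  directly.  Otherwise write $\ell=rb+r'$ with $1\leq r<b$ and
  $0\leq r'<b$.  Put $w'=wb^2$ and $\sigma=\sigma_q$.

  \smallskip\noindent\emph{Step 1: marking $r$ letters.}
  For words $u_0,\ldots,u_r$ of length at most $\ell$ and letters
  $x_1,\ldots,x_r$, let
  \[
  F(u_0,x_1,u_1,\ldots,x_r,u_r)=f_{u_0x_1u_1\cdots x_ru_r}.
  \]
  The matrix $(f_{uv})_{u,v\in X^*}$ is supported on $\ell+1$ blocks,
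  each of rank at most $w$.  Every matrix in the definition of the width
  of $F$ arises from it by selecting and repeating rows and columns.
  So $F$ has width at most $(\ell+1)w\leq w'$.

  Choose a basis $(T_i)_{i\in\Lambda}$ of the $K$-span of
  $\{\sigma(u):|u|\leq\ell\}$ as follows: start with a basis of the
  subspace of elements of degree zero, extend it to the elements of
  degree at most one, and so on.  The leading forms of the $T_i$ are then
  linearly independent over $K$.  By Proposition~\ref{prop:weyl} they
  are scalar.  Denote them by $\chi_iI$, and their degrees by $e_i$.
  Write $\sigma(u)=\sum_i\lambda_{iu}T_i$ and define
  \[
  G(i_0,x_1,i_1,\ldots,x_r,i_r)=\sum_{u_0,\ldots,u_r}
  \lambda_{i_0u_0}\cdots\lambda_{i_ru_r}\,F(u_0,x_1,u_1,\ldots,x_r,u_r).
  \]
  By Lemma~\ref{lem:width}, $G$ has width at most $w'$.

  \smallskip\noindent\emph{Step 2: $G$ is non-zero.}
  A \emph{probe of length $c$} is a function $\varphi:X^*\to K$ that
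  vanishes on words of length other than $c$, and sends each word $u$
  of length $c$ to a fixed entry of $u(Z)$, for fixed matrices
  $Z_x\in M_q(K)$.  The value $\varphi(u)$ is a $K$-linear function of
  $\sigma(u)$: put $\xi=\zeta=0$, select the entry, keep the monomials
  with exactly $c$ factors from $\boldsymbol{t}$, and evaluate at $Z$.
  Thus, if $G$ were zero, the sum
  \begin{equation}\label{eq:probe}
  \sum_{u_0,\ldots,u_r}\varphi_0(u_0)\cdots\varphi_r(u_r)\,
  F(u_0,x_1,u_1,\ldots,x_r,u_r)
  \end{equation}
  would vanish for all probes $\varphi_0,\ldots,\varphi_r$ and all
  letters $x_1,\ldots,x_r$.

  Take a word with non-zero coefficient in $f$ and write it as
  $v_0x_1v_1\cdots x_rv_r$, where $|v_j|=b-1$ for $j<r$ and
  $|v_r|=r'$.  Initially let $\varphi_j$ be the indicator function of
  $v_j$, so that (\ref{eq:probe}) is non-zero.  We replace the
  $\varphi_j$ one at a time by probes of length $|v_j|$, keeping the sum
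  non-zero.  With the other functions fixed, (\ref{eq:probe}) has the form
  $\sum_{|u|=|v_j|}\varphi_j(u)h_u$.  The polynomial
  $h=\sum_{|u|=|v_j|}h_uu$ is non-zero and of degree less than $b$.  It
  comes from $f$ by operations (i) and (ii) of Lemma~\ref{lem:width}, so
  its width is at most $w$.  By hypothesis some entry of some $h(Z)$,
  with $Z_x\in M_q(K)$, is non-zero.  This entry gives the required probe.
  Hence $G\neq0$.

  \smallskip\noindent\emph{Step 3: a polynomial of degree $r$.}
  Let $e^*$ be the greatest value of $e_{i_0}+\cdots+e_{i_r}$ on the
  support of $G$.  Let $G^*$ agree with $G$ where this value is
  attained, and be zero elsewhere.  Let $\Omega$ be the space of
  assignments of elements of $K$ to the variables of $C$.  For
  $z_0,\ldots,z_r\in\Omega$ put
  \[
  \Phi(z_0,x_1,z_1,\ldots,x_r,z_r)=\sum_{i_0,\ldots,i_r}
  G^*(i_0,x_1,i_1,\ldots,x_r,i_r)\prod_{j=0}^r\chi_{i_j}(z_j).
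  \]
  This array has width at most $w'$ by Lemma~\ref{lem:width}.  It is
  non-zero because the $\chi_i$ are linearly independent as functions
  on $\Omega$.  Fix letters for which it remains non-zero and apply
  Lemma~\ref{lem:few} to the $r+1\leq b$ other arguments.  We obtain
  points $\omega_1,\ldots,\omega_m\in\Omega$ and an index $c_0$ such that
  \[
  g=\sum_{\substack{x_1,\ldots,x_r\in X\\ 1\leq c_1,\ldots,c_r\leq m}}
  \Phi(\omega_{c_0},x_1,\omega_{c_1},\ldots,x_r,\omega_{c_r})\,
  y_{x_1,c_1}\cdots y_{x_r,c_r}
  \]
  is a non-zero polynomial in new non-commuting variables $y_{x,c}$.  It has
  degree $r<b$ and width at most $w'$.  Using the hypothesis a second
  time, choose matrices $Y_{x,c}\in M_q(K)$ with $g(Y)\neq0$.

  \smallskip\noindent\emph{Step 4: the substitution.}
  Let $\tau$ and $\varepsilon$ be commuting variables.  For
  $T\in M_q(C)$, obtain $T^{(c)}\in M_q(K[\tau])$ by replacing each
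  variable in $\boldsymbol{t}$ by its value under $\omega_c$, and each
  $\xi_i$ and $\zeta_i$ by $\tau$ times its value.  The map
  $T\mapsto T^{(c)}$ is a homomorphism, and
  \begin{equation}\label{eq:lead}
  T_i^{(c)}=\tau^{e_i}\chi_i(\omega_c)I+
  \text{terms of lower degree in }\tau .
  \end{equation}
  Define $Z_x\in M_{mq}(K[\tau,\varepsilon])$ to be the $m\times m$
  block matrix whose $(c,c')$ block is
  \[
  \sigma(x)^{(c)}+\varepsilon Y_{x,c}\quad\text{if }c=c',
  \qquad\qquad \varepsilon Y_{x,c'}\quad\text{if }c\neq c'.
  \]
  Add up the blocks in row $c_0$ of $f(Z)$.  A contribution to the
  coefficient of $\varepsilon^r$ takes a matrix $Y_{x,c}$ at exactly $r$
  positions of a word, and stays in one diagonal block between them.
  This coefficient is therefore
  \[
  \sum G(i_0,x_1,i_1,\ldots,x_r,i_r)\;
  T_{i_0}^{(c_0)}\,Y_{x_1,c_1}\,T_{i_1}^{(c_1)}\cdots
  Y_{x_r,c_r}\,T_{i_r}^{(c_r)},
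  \]
  summed over all arguments of $G$ and all $c_1,\ldots,c_r$.  By
  (\ref{eq:lead}) and the choice of $e^*$, the coefficient of
  $\tau^{e^*}$ in this sum is $g(Y)\neq0$.  So $f$ is not an identity of
  $M_{mq}(K)$.\qed
\end{proof}

For $n\geq2$, let $\mu$ be the least power of two with
$\mu\geq1+6\log^2n$, and define
\[
d(n)=\mu^{\lceil\log\log n\rceil}\leq
(14\log^2n)^{\lceil\log\log n\rceil}.
\]

\begin{proposition}\label{prop:cover}
  For every $n\geq2$, the number $d(n)$ covers $(n,n^2)$.
\end{proposition}
\begin{proof}
  Let $J=\lceil\log\log n\rceil$.  For $0\leq j\leq J$ put
  $b_j=2^{2^j}$ and $w_j=n^2(b_J/b_j)^2$.  Then $n\leq b_J\leq n^2$ and
  $w_J=n^2$.  We show by induction that $\mu^j$ covers $(b_j,w_j)$.  For
  $j=0$ this says that non-zero constants and linear forms do not vanish
  identically on $K$.  For $j<J$ we have $b_{j+1}=b_j^2$,
  $w_j=w_{j+1}b_j^2\leq n^6$ and $\lceil\log b_j\rceil=2^j\leq\log n$.
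  Thus Proposition~\ref{prop:square} applies with $m=\mu$ and gives the
  inductive step.\qed
\end{proof}

\section{Multitape Automata}
\label{sec:multitape}
Fix disjoint finite alphabets $\Sigma_1,\ldots,\Sigma_k$.  An
\emph{input} is a tuple
$s=(s_1,\ldots,s_k)\in\Sigma_1^*\times\cdots\times\Sigma_k^*$, and its
length is $|s|=\sum_i|s_i|$.  A \emph{$k$-tape automaton} $A$ has a
finite set of states, some initial and some final, and a set of edges
$(p,x,p')$, where $p$ and $p'$ are states and
$x\in\Sigma_1\cup\cdots\cup\Sigma_k$.  A \emph{run} is a path of edges.
It reads the input $s$ in which $s_i$ lists, in order, the letters of the
path that lie in $\Sigma_i$.  The \emph{multiplicity} $A(s)$ counts the
runs that read $s$ and lead from an initial state to a final state.
This is the model of~\cite{Worrell13}.

\subsection{Multiplicity Equivalence}
Automata $A$ and $B$ are \emph{multiplicity equivalent} if $A(s)=B(s)$
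for every input $s$.  From now on $n\geq2$ is their total number of
states, and $N$ is their total number of states and edges.  We use the
following bound, of which~\cite{Worrell13} contains a second proof.

\begin{theorem}[Harju and Karhum\"{a}ki~\cite{HK91}]\label{thm:HK}
  If $A$ and $B$ are not multiplicity equivalent, then $A(s)\neq B(s)$
  for some input $s$ with $|s|<n$.
\end{theorem}

Worrell proved that computing $A(s)$ is $\#\mathbf{P}$-complete, by
storing guesses in the positions of the heads on periodic
tapes~\cite{Worrell13}.  The same device gives a parameterised version.

\begin{proposition}\label{prop:hard}
  Given a $k$-tape automaton $A$ and an input $s$, it is
  $\mathbf{W[1]}$-hard with parameter $k$ to decide whether
  $A(s)\neq0$.
\end{proposition}
\begin{proof}
  We reduce from $k$-Clique.  Take a simple graph on $\{1,\ldots,v\}$
  and write a copy of the word $(1\,2\cdots v)^k$ on each tape.  The
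  automaton first reads between $1$ and $v$ letters from each tape.  Let
  $v_i$ be the last of them on tape $i$.  For each pair $i<j$ in turn, it then
  reads exactly $v$ letters from tape $i$ and exactly $v$ from tape $j$.
  These blocks end in $v_i$ and $v_j$, and the automaton continues only
  if the two are adjacent.  Finally it reads what remains.  The
  automaton has polynomial size, and $A(s)\neq0$ just when the graph has
  a $k$-clique.\qed
\end{proof}

The matrices used in~\cite{Worrell13} can be specialised so as to extract
any chosen multiplicity $A(s)$ with $|s|<n$.  In view of
Proposition~\ref{prop:hard}, we look for a substitution that
retains less information.

\subsection{Small Matrices Suffice}
Suppose that $Z$ assigns a $q_i\times q_i$ matrix to each letter of
$\Sigma_i$, for $1\leq i\leq k$.  Put
$s(Z)=s_1(Z)\otimes\cdots\otimes s_k(Z)$, where $\otimes$ is the
Kronecker product, and
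\[
\Delta_l(Z)=\sum_{|s|=l}\bigl(A(s)-B(s)\bigr)\,s(Z).
\]

Fix $l<n$ such that $A$ and $B$ differ on an input of length $l$.  We
want to reduce modulo two, but all the differences might be even.  So
let $\gamma$ be the greatest common divisor of the integers
$A(s)-B(s)$ with $|s|=l$.  Put $\delta(s)=(A(s)-B(s))/\gamma$ if
$|s|=l$, and $\delta(s)=0$ otherwise.  Some $\delta(s)$ is odd.  The
only other fact about $\delta$ that we need is a rank bound, which
survives both the division and the reduction.

\begin{lemma}\label{lem:rank}
  Fix a tape $i$.  For each $j\neq i$, let $Z$ assign $q_j\times q_j$
  matrices to the letters of $\Sigma_j$, all over one commutative
  integral domain of any characteristic.  Put $D=\prod_{j\neq i}q_j$
  and
  \[
  H(u)=\sum_{s\,:\,s_i=u}\delta(s)\bigotimes_{j\neq i}s_j(Z)
  \qquad(u\in\Sigma_i^*).
  \]
  For all $a,a'\geq1$, the block matrix
  $\bigl(H(uv)\bigr)_{|u|=a,\,|v|=a'}$ has rank at most $n^2D$.
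\end{lemma}
\begin{proof}
  First let $Z$ consist of generic matrices over $\mathbb{Q}$.  Give a
  run that reads $s$ the weight $\bigotimes_{j\neq i}s_j(Z)$; weights
  multiply when runs are concatenated.  Let $p$ be a state of $A$ or
  $B$ and let $0\leq c\leq l$.  Define $L(u;p,c)$ as the total weight of
  the runs with $c$ edges from an initial state to $p$ that read $u$ on
  tape $i$ and whose last edge reads tape $i$.  Define $R(p,c;v)$ as the
  total weight of the runs with $l-c$ edges from $p$ to a final state that
  read $v$ on tape $i$, negated if $p$ belongs to $B$.  Cutting each
  run just after it reads the last letter of $u$ gives
  \[
  \gamma\,H(uv)=\sum_{p,c}L(u;p,c)\,R(p,c;v).
  \]
  So the rank is at most $n(l+1)D\leq n^2D$.  The minors of order
  $n^2D+1$ of the block matrix are thus identically zero.  They are
  polynomials in the entries of $Z$ with integer coefficients, so they
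  vanish over every commutative ring.\qed
\end{proof}

The factor $D$ in this bound is exponential in $k$.  It cancels when we
pass to scalar leading forms, which is why the dimension in the next
theorem does not depend on $k$.

\begin{theorem}\label{thm:small}
  If $A$ and $B$ differ on an input of length $l<n$, then
  $\Delta_l(Z)\neq0$ when $Z$ consists of generic $d(n)\times d(n)$
  matrices over $\mathbb{Q}$.
\end{theorem}
\begin{proof}
  Write $d=d(n)$ and regard $\delta$ as taking values in $K$.  Call a tuple
  $(q_1,\ldots,q_k)$ of powers of two \emph{good} if
  \begin{equation}\label{eq:good}
  \sum_s\delta(s)\,\sigma_{q_1}(s_1)\otimes\cdots\otimes
  \sigma_{q_k}(s_k)\neq0,
  \end{equation}
  where different tapes use disjoint sets of commuting variables.  It
  suffices to show that $(d,\ldots,d)$ is good.  Indeed, the left side of
  (\ref{eq:good}) is then a non-zero specialisation of the matrix
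  $\Delta_l(Z)/\gamma$ of integer polynomials.

  A tuple is good if all $q_j\geq n$.  To see this, choose $s$ with
  $\delta(s)\neq0$ in $K$ and put $\xi=\zeta=0$.  Specialise the generic
  matrices of tape $j$ to the transition matrices of a path spelling
  $s_j$, which has at most $n$ vertices.  The entry that joins the
  starts of these paths to their ends is $\delta(s)$.

  It remains to show that a good tuple stays good when one component
  $q_i$ is replaced by $d$.  Define $D$ and $H(u)$ as in
  Lemma~\ref{lem:rank}, with $Z_x=\sigma_{q_j}(x)$ for $x\in\Sigma_j$
  and $j\neq i$.  Up to the order of the tensor factors, the left side of
  (\ref{eq:good}) is $\sum_u\sigma_{q_i}(u)\otimes H(u)$.  So not all
  $H(u)$ are zero, although $H(u)=0$ for $|u|>l$.

  The Kronecker product of elements of $W_a$ and $W_{a'}$ in disjoint
  variables lies in $W_{a+a'}$, as one sees on the generators.  Hence
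  every $H(u)$ lies in $W_{\log D}$.  Let $e$ be the greatest degree of a
  non-zero $H(u)$.  By Proposition~\ref{prop:weyl}, the part of degree
  $e$ of each $H(u)$ is a scalar matrix $\chi_uI_D$, possibly zero.
  Choose $\ell\leq l$ and an assignment $z$ of elements of $K$ to the
  variables of the $\chi_u$ such that
  \[
  h=\sum_{|u|=\ell}\chi_u(z)\,u\ \in K\langle\Sigma_i\rangle
  \]
  is non-zero.

  We claim that $h$ has width at most $n^2$.  Let $a,a'\geq1$ and
  $a+a'=\ell$.  The entries of the block matrix
  $(H(uv))_{|u|=a,|v|=a'}$ have degree at most $e$, and its part of
  degree $e$ is $(\chi_{uv})\otimes I_D$.  A non-zero minor of this part
  is the leading form of the corresponding minor of the whole matrix.
  Lemma~\ref{lem:rank} therefore gives
  \[
  D\cdot\operatorname{rank}(\chi_{uv})=
  \operatorname{rank}\bigl((\chi_{uv})\otimes I_D\bigr)\leq n^2D.
  \]
  Evaluation at $z$ cannot increase the rank, and the claim follows.

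  By Proposition~\ref{prop:cover} we have $\sigma_d(h)\neq0$.  Now
  consider $\sum_u\sigma_d(u)\otimes H(u)$.  Take its part of degree $e$ in
  the variables of the tapes other than $i$, and evaluate those
  variables at $z$.  The result is $\sigma_d(h)\otimes I_D\neq0$.  So the
  new tuple is good.\qed
\end{proof}

\begin{remark}\label{rem:BW}
  The dimension in Theorem~\ref{thm:small} cannot be lowered below
  $\frac12\log n-O(1)$.  The even and the odd permutations of $2d$
  letters form two languages that are accepted by deterministic one-tape
  automata with $O(4^d)$ states.  Their difference is the standard
  polynomial, which vanishes on $d\times d$ matrices~\cite{AL50}.
  Bogdanov and Wee~\cite{BW05} conjectured that every non-zero identity of
  $d\times d$ matrices needs branching programs of size exponential in
  $d$.  If this holds over $K$, then the proof above gives
  Theorem~\ref{thm:small} with dimension $O(\log n)$.
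\end{remark}

\subsection{Randomised Algorithm}
Let $d=d(n)$, and discard any letters that occur on no edge.  The
algorithm is as follows.
\begin{enumerate}
\item Choose a random prime $\pi$ with $c\lceil\log N\rceil$ bits, where
  $c$ is a sufficiently large absolute constant.
\item Choose a matrix $Z_x\in M_d(\mathbb{F}_\pi)$ for each letter $x$,
  and a vector $\boldsymbol{v}\in(\mathbb{F}_\pi^d)^{\otimes k}$, all
  uniformly and independently.  For $x\in\Sigma_i$, let
  $\widetilde Z_x$ act as $Z_x$ on the $i$-th tensor factor and as the
  identity on the others.
\item For each state $p$ of $A$ or $B$, put
  $\boldsymbol{v}_{p,0}=\boldsymbol{v}$ if $p$ is final and
  $\boldsymbol{v}_{p,0}=0$ otherwise.  For $1\leq l<n$ compute
  \[
  \boldsymbol{v}_{p,l}=\sum_{\text{edges }(p,x,p')}
  \widetilde Z_x\,\boldsymbol{v}_{p',l-1}.
  \]
\item Answer ``equivalent'' if, for every $l<n$, the sum of the
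  $\boldsymbol{v}_{p,l}$ over the initial states of $A$ equals their sum
  over the initial states of $B$.  Otherwise answer ``inequivalent''.
\end{enumerate}

\begin{theorem}\label{thm:main}
  Multiplicity equivalence of automata with $k\geq2$ tapes and total
  size $N$ can be decided by a randomised algorithm in time
  \[
  2^{O(k\log^2k)}\,N^{2+o(1)},
  \]
  where the $o(1)$ term does not depend on $k$.  The running time is
  polynomial in $N$ whenever $k=O(\log N/(\log\log N)^2)$.  The
  algorithm always accepts equivalent automata, and rejects inequivalent
  automata with probability at least $1/2$.  The same bounds hold for
  language equivalence of deterministic and of unambiguous multitape
  automata.
\end{theorem}
\begin{proof}
  By induction on $l$, the two sums in step~4 differ by
  $\Delta_l(Z)\boldsymbol{v}$.  Thus equivalent automata are always
  accepted.

  Suppose that the automata are inequivalent.  By Theorems~\ref{thm:HK}
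  and~\ref{thm:small}, for some $l<n$ an entry of $\Delta_l(Z)$ is a
  non-zero integer polynomial in the entries of $Z$.  There are at most
  $N^{l+1}$ runs with $l$ edges, and each contributes at most $d^l$
  monomials to this entry.  A fixed non-zero coefficient therefore has
  absolute value at most $(Nd)^n$, and so has $O(n\log N)$ prime factors.
  For large enough $c$ we have $\pi\geq8n$, and $\pi$ divides this
  coefficient with probability at most $1/8$.  If it does not, some
  coordinate of $\Delta_l(Z)\boldsymbol{v}$ is a non-zero polynomial over
  $\mathbb{F}_\pi$ of degree at most $n$ in the values chosen in step~2.  By
  the Schwartz--Zippel lemma~\cite{Schwartz80} it vanishes with
  probability at most $n/\pi\leq1/8$.  We find $\pi$ by sampling and
  primality testing, in time polylogarithmic in $N$ and with failure
  probability at most $1/4$, and we accept if this fails.  The total error
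  is at most $1/2$.

  Applying $\widetilde Z_x$ to a vector amounts to $d^{k-1}$ products of
  a $d\times d$ matrix with a vector.  Hence the algorithm makes
  $O(nNd^{k+1})$ operations on numbers of $O(\log N)$ bits.  Here
  \[
  d^{k+1}=2^{O(k(\log\log N)^2)},
  \]
  which is polynomial in $N$ for $k=O(\log N/(\log\log N)^2)$.  For
  general $k$ there are two cases.  If $\log N\leq k^2$, the exponent is
  $O(k\log^2k)$.  Otherwise it is
  $O(\sqrt{\log N}\,(\log\log N)^2)=o(\log N)$.  In both cases
  $d^{k+1}\leq2^{O(k\log^2k)}N^{o(1)}$, which gives the stated time on a
  random-access machine.

  Finally, deterministic and unambiguous automata have only the
  multiplicities $0$ and $1$, so for them the two notions of
  equivalence coincide.\qed
\end{proof}

\section{Conclusion}
The number of tapes need not affect the exponent of the running time
for testing equivalence of multitape automata.  With randomisation,
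almost quadratic time suffices for any fixed number of tapes, and
polynomial time suffices for almost logarithmically many.

Three questions remain.  The first is whether polynomial time is
possible for arbitrary $k$.  By Remark~\ref{rem:BW}, a better value of
$d(n)$ would not be enough for this.  The second is whether a
distinguishing input can be found within a bound like that of
Theorem~\ref{thm:main}.  By Proposition~\ref{prop:hard}, even checking
an arbitrary candidate is hard for nondeterministic automata.  The third is
whether there is a deterministic algorithm whose exponent is
independent of $k$.

\appendix
\section{Proof of Lemma~\ref{lem:few}}
\label{sec:appendix}
We use induction on $r$, the case $r=1$ being trivial.  For $r\geq2$,
divide the arguments of $\Phi$ into a left and a right half, each of
size at most $\lceil r/2\rceil$.  Put
$m=1+(\lceil\log r\rceil-1)\lfloor\log w\rfloor$.

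Start from any point at which $\Phi$ is non-zero.  Fix its right half
and apply the induction hypothesis to the left half.  Then fix the new
left half and apply the hypothesis to the right half.  This gives a
point at which $\Phi$ is non-zero and each half takes at most $m$
distinct values.  Identify the arguments within each half according to
this pattern, adding dummy arguments if necessary.  We obtain a
non-zero polynomial function
\[
\Psi(y_1,\ldots,y_m;\,y'_1,\ldots,y'_m)
\]
on $\Omega^m\times\Omega^m$.  As a matrix with rows indexed by $y$ and
columns by $y'$, it has rank at most $w$.

Let $P\subseteq\{1,\ldots,m\}$ be maximal such that $\Psi$ is non-zero
at some point with $y_i=y'_i$ for all $i\in P$.  Take such a point, and
let $J$ be the complement of $P$.  The point has at most $m+|J|$
distinct components, so it suffices to prove that $2^{|J|}\leq w$.

Fix the arguments indexed by $P$ at their values in this point.  What
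remains is a non-zero polynomial function $\Psi_0$ on
$\Omega^J\times\Omega^J$, of rank at most $w$.  By the maximality of $P$
it vanishes whenever $y_j=y'_j$ for some $j\in J$.  Given points
$a_j^0,a_j^1\in\Omega$ for $j\in J$, and $\beta\in\{0,1\}^J$, write
$a^\beta=(a_j^{\beta_j})_{j\in J}$, and let $\bar\beta$ be the bitwise
complement of $\beta$.  For each $\beta$, the expression
$\Psi_0(a^\beta;a^{\bar\beta})$ is a non-zero polynomial in the
coordinates of these points.  As $K$ is infinite, we can choose the points
so that all $2^{|J|}$ expressions are non-zero.

If $\alpha\neq\beta$, then $a^\alpha$ and $a^{\bar\beta}$ agree in some
component, so $\Psi_0(a^\alpha;a^{\bar\beta})=0$.  The matrix
$\bigl(\Psi_0(a^\alpha;a^{\bar\beta})\bigr)_{\alpha,\beta\in\{0,1\}^J}$
is therefore diagonal, with non-zero diagonal entries.  Hence
$2^{|J|}\leq w$.\qed

\end{document}
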